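# Reversible partition processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibria of reversible Markov processes on set partitions that are exchangeable and consistent under subsampling. Unless the process merely resamples its whole state, its equilibrium belongs to the two-parameter Ewens–Pitman family or to one exceptional family on partitions with at most four blocks. Nothing is assumed about the form of the jumps. When the number of blocks is bounded, we also find all reversible transition kernels. The proof rests on a spectral identity that holds without reversibility: every finite restriction has the same spectral gap as the restriction to two elements.

## 1. Introduction

The theory of random partitions has a static side and a dynamic side. The first grew from Ewens's sampling formula and Kingman's paintbox [14], and its central example is the two-parameter Ewens–Pitman family [16]. The second includes exchangeable coalescents and homogeneous fragmentations [4], Berestycki's exchangeable fragmentation-coalescence (EFC) processes [2], and Crane's Lipschitz partition and cut-and-paste processes [8, 9], which split and merge blocks in a single jump. All of these processes are exchangeable and consistent. Crane and Towsner [11] showed that these two properties describe exactly the exchangeable Feller processes, and that every such process is built from random Lipschitz maps.

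The equilibria of these processes are seldom explicit, and few reversible examples are known. Bertoin [5] found reversible EFC processes, Crane [7] found reversible chains with boundedly many blocks, and Pitman's coagulation–fragmentation duality [15] yields further chains. Despite their different dynamics, all have Ewens–Pitman equilibria. In this paper, we show that reversibility forces this outcome, apart from trivial dynamics and one sporadic family.

### 1.1. Main theorems

For $k\in\{2,3,\ldots,\infty\}$, let $\mathcal P_{\mathbb N:k}$ be the space of partitions of $\mathbb N$ with at most $k$ blocks. Thus $k=\infty$ imposes no restriction. We call a Markov kernel $K$ on $\mathcal P_{\mathbb N:k}$ *admissible* if it is

- *exchangeable*: it commutes with relabeling by finite permutations of $\mathbb N$; and
- *consistent*: under $K(\pi,\cdot)$, the law of the restriction to $[n]=\{1,\ldots,n\}$ depends only on $\pi_{|[n]}$.

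We write $K_n$ for the resulting transition matrix on partitions of $[n]$. An exchangeable, consistent process, in discrete or continuous time, is one whose transition kernels $K^t$ are admissible.

Let $\varrho$ be a stationary law of $K$. A *reversal* of $K$ is a kernel $K^*$ satisfying
$$\varrho(d\pi)K(\pi,d\pi')=\varrho(d\pi')K^*(\pi',d\pi),$$
and $K$ is *reversible* if it is its own reversal. We call $K$ a *refresh* if, for some $c\in[0,1]$,
$$K(\pi,\cdot)=c\,\delta_\pi+(1-c)\varrho\qquad\text{for $\varrho$-almost every }\pi .$$
Every exchangeable law is the equilibrium of a refresh, so these kernels must be set aside.

Under the *Ewens–Pitman law* with parameters $(\alpha,\theta)$, element $n+1$ joins a given block of size $x$ in the partition of $[n]$ with probability
$$\frac{x-\alpha}{n+\theta},\tag{1.1}$$
and otherwise starts a new block. Either $0\le\alpha<1$ and $\theta>-\alpha$, or $(\alpha,\theta)=(-\kappa,m\kappa)$ with $\kappa>0$ and $m\in\{2,3,\ldots\}$. In the second case the block frequencies are symmetric Dirichlet, and we denote the law by $\varrho_{\kappa,m}$. Let $U_m$ be the paintbox with $m$ equal frequencies. We count $\varrho_{\infty,m}:=U_m$ as an Ewens–Pitman law.

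**Theorem 1.1.** *Let $K$ be an admissible kernel on $\mathcal P_{\mathbb N:k}$, $2\le k\le\infty$, with stationary law $\varrho$. Suppose that $K$ is reversible or, more generally, has an admissible reversal. Then at least one of the following holds:*

*(a) $\varrho$ is an Ewens–Pitman law;*

*(b) $K$ is a refresh;*

*(c) $k=4$ and, for some $s>0$,*
$$\varrho=\varsigma_s:=\frac{U_1+3s\,U_2+2s^2\,U_4}{(1+s)(1+2s)}.$$

*Conversely, each law in (a) and (c) is the equilibrium, for a suitable $k$, of a reversible admissible kernel that is not a refresh.*

In continuous time, the theorem applies to each $K^t$. Hence a stationary, reversible, exchangeable Feller process on the partitions of $\mathbb N$ either has an Ewens–Pitman equilibrium or only resamples its state at the times of a Poisson process.

The next theorem does not assume reversibility. Write $\mathbf 0$ for the partition into singletons and $\mathbf 1$ for the one-block partition, and put
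$$\lambda=\lambda(K):=K_2(\mathbf 1,\mathbf 1)-K_2(\mathbf 0,\mathbf 1).$$
Then $\lambda(K^t)=\lambda^t$. In continuous time $\lambda=e^{-\gamma}$, where $\gamma$ is the rate at which a pair splits plus the rate at which it merges.

**Theorem 1.2.** *Let $K$ be admissible and different from the identity. Then $0\le\lambda<1$, the stationary law $\varrho$ is unique and exchangeable, and*
$$\|K^t_n(\pi,\cdot)-\varrho_n\|_{\mathrm{TV}}\le 2n^3\lambda^t\qquad\text{for all }n\ge2,\ \pi\text{ and }t,$$
*where $\varrho_n$ is the restriction of $\varrho$ to $[n]$. For every $n\geq2$, the number $\lambda$ is an eigenvalue of $K_n$, and it has maximal modulus among the eigenvalues other than $1$. In continuous time, every restriction therefore has spectral gap $\gamma$.*

For finite $k$, we also determine the dynamics. A random $k\times k$ stochastic matrix $S$ with exchangeable rows and columns *directs* an admissible kernel as follows [8]. Give the blocks distinct labels in $[k]$. Given $S$, let each element with label $a$ independently take label $b$ with probability $S_{ab}$. Then forget the labels.

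Let $M$ be a doubly stochastic matrix, and let $L_M$ be the vector space of arrays $\ell_{ab}=s_a+t_b$ indexed by the support of $M$. For $0<\kappa<\infty$, draw $\ell\in L_M$ with density proportional to
$$\exp\Big\{\sum_{a,b}M_{ab}\big(\kappa\ell_{ab}-e^{\ell_{ab}}\big)\Big\},\tag{1.2}$$
and let $S^{\kappa}(M)$ be the matrix $(M_{ab}e^{\ell_{ab}})$ with its rows normalized. Put $S^\infty(M)=M$.

**Theorem 1.3.** *Let $k<\infty$ and $0<\kappa\le\infty$. An admissible kernel on $\mathcal P_{\mathbb N:k}$ is reversible with respect to $\varrho_{\kappa,k}$ if and only if it is directed by $S^\kappa(M)$ for a random doubly stochastic matrix $M$ whose law is invariant under row permutations, column permutations and transposition. The law of $M$ is unique.*

Lemma 4.3 lists the kernels in case (c). Together, these results describe every reversible kernel with boundedly many blocks on the support of its equilibrium. For $k=\infty$, we obtain a converse to Bertoin's theorem.

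**Corollary 1.1.** *Consider a nonconstant reversible EFC process whose equilibrium is not carried by $\{\mathbf 0,\mathbf 1\}$. Up to a linear change of time, it is either one of Bertoin's processes [5], with $0<\alpha<1$ and $\theta>-\alpha$, or their limit at $\alpha=0$. The limit combines Kingman's coalescent with binary dislocations of intensity $dx/(x(1-x))$.*

### 1.2. Method and earlier work

If $K$ and its reversal are both consistent, then $K$ commutes with conditioning on $\Pi_{|[n]}$. The centered probability that $n+1$ joins the block of $1$ is therefore an eigenfunction, with eigenvalue $\lambda$. We show that, outside some degenerate cases, every such eigenfunction is an affine function of the pair indicators $1\{i\sim j\}$. This nearly gives (1.1). The degenerate cases lead to (b) and (c).

The step from linear prediction to (1.1) is a variant of Zabell's characterization of the two-parameter family [18]. We prove the version we need, which allows an additional term and makes no positivity assumption. Uniqueness of the equilibrium is known for EFC processes [2], and logarithmic mixing bounds for finite $k$ go back to Crane and Lalley [10]. Caputo, Quattropani and Sau [6] proved that the spectral gap of stochastic exchange models is attained in degree at most two. Theorem 1.2 is a statement of the same kind that allows unboundedly many blocks, and our main argument concerns its case of equality.

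For finite $k$, consistency in both directions says that each margin of a random two-way table is independent of the corresponding conditional probabilities. Such conditions were studied by Dawid and Lauritzen [12] and by Geiger and Heckerman [13], and Dirichlet densities multiplied by functions of the cross-ratios occur in that literature. Theorem 1.3 requires no densities. Its parameter $M$ is the doubly stochastic normal form of Sinkhorn and Knopp [17].

### 1.3. Organization of the paper

Section 2 represents an admissible kernel by random measures. Section 3 proves Theorem 1.2 and analyzes the case of equality. Section 4 proves the direct part of Theorem 1.1. Section 5 treats reversible dynamics and supplies the remaining examples. Section 6 contains concluding remarks.

## 2. Preliminaries

### 2.1. Notation

We put $[\infty]=\mathbb N$. A sequence $z=(z_i)$ induces the partition $\mathcal B(z)$ in which $i\sim j$ if and only if $z_i=z_j$. For a finite signed measure $\mu$, we write
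$$\|\mu\|^2:=\sum_z\mu\{z\}^2,$$
and we regard vectors as atomic measures. We let $V_n$ be the span of the constants and the functions $1\{i\sim j\}$, $i,j\in[n]$.

By Kingman's theorem [14], every block of an exchangeable partition is almost surely a singleton or has positive frequency. If there are singletons, there are infinitely many.

### 2.2. The rows of a kernel

For finite $k$, the following lemma is Crane's representation by random stochastic matrices [8].

**Lemma 2.1.** *Let $K$ be admissible. There is an exchangeable family $S=(S_a,\ a\in[k])$ of random probability measures on $[0,1]$ with the following property. For $a_1,\ldots,a_n\in[k]$, the measure $K_n(\mathcal B(a_1,\ldots,a_n),\cdot)$ is the law of $\mathcal B(Z_1,\ldots,Z_n)$, where, given $S$, the $Z_i$ are independent and $Z_i\sim S_{a_i}$.*

*The nonatomic part of each $S_a$ can be taken to be a multiple of Lebesgue measure. For finite $k$, the $S_a$ are carried by a common set of at most $k$ points.*

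*Proof.* Identify $\mathbb N$ with $[k]\times\mathbb N$, let $\pi$ have blocks $\{a\}\times\mathbb N$, and draw $\Pi'\sim K(\pi,\cdot)$. Mark the blocks of $\Pi'$ with independent uniform variables, and let $Z_{a,i}$ be the mark of the block containing $(a,i)$.

By admissibility, the law of this array is invariant under permutations within each row and under permutations of the rows. By de Finetti's theorem for partially exchangeable arrays [1, Section 3], the entries are independent given the limiting empirical measures $S_a$ of the rows, and $Z_{a,i}\sim S_a$. Consistency gives the stated formula for $K_n$. Replacing the nonatomic parts by multiples of Lebesgue measure does not change the law of the induced partition. For finite $k$, there are at most $k$ marks. ∎

We call the $S_a$ the *rows* of $K$. By consistency, we can generate a transition from any partition of $\mathbb N$ by giving the $a$th block the row $S_a$.

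Let $\mathcal U$ be the set of finitely supported $u\in\mathbb R^{[k]}$ with $\sum_a u_a=0$, and write $uS=\sum_au_aS_a$. We have $K_2(\mathbf 1,\mathbf 1)=\mathbb E\|S_1\|^2$ and $K_2(\mathbf 0,\mathbf 1)=\mathbb E\sum_zS_1\{z\}S_2\{z\}$. Exchangeability therefore gives
$$\mathbb E\|uS\|^2=\lambda\|u\|^2\quad(u\in\mathcal U),\qquad\text{and in particular}\qquad \mathbb E\|S_1-S_2\|^2=2\lambda.\tag{2.1}$$

### 2.3. Boundedly many blocks

For finite $k$, we add unused points to the common support of the rows until it has $k$ points, and we order these uniformly at random. Then $S$ is a stochastic matrix with exchangeable rows and columns that directs $K$. Its law is determined by $K$, because its mixed moments are transition probabilities divided by falling factorials.

Let $\varrho$ be exchangeable. Let $X\in\mathbb R^k$ list its block frequencies, padded with zeros, in random order and independently of $S$. A pair $(\Pi,\Pi')$ with law $\varrho(d\pi)K(\pi,d\pi')$ is obtained by sampling cells independently from the table
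$$J=\operatorname{diag}(X)\,S.$$
Conversely, $J$ is the table of frequencies of intersections of blocks of $\Pi$ and $\Pi'$, with its rows and columns in random order. Hence the kernel directed by $S^*$ is a reversal of $K$ if and only if
$$J^{\mathsf T}=_{\mathcal L}\operatorname{diag}(X)\,S^*,\tag{2.2}$$
where $S^*$ is independent of $X$.

## 3. The spectral gap

### 3.1. Expansion about the mean row

Fix $n\ge2$ and a function $h$ on the partitions of $[n]$, extended by zero to those with more than $k$ blocks. Define the multilinear form
$$H(\mu_1,\ldots,\mu_n)=\int h(\mathcal B(z))\,\mu_1(dz_1)\cdots\mu_n(dz_n).$$
Put $N=\min(n,k)$, $\bar S=N^{-1}\sum_{a\le N}S_a$ and $\xi_a=S_a-\bar S$. Every state $\pi$ of $K_n$ equals $\mathcal B(a_1,\ldots,a_n)$ for some $a_i\in[N]$, and then
$$K_nh(\pi)=\mathbb E\,H(\bar S+\xi_{a_1},\ldots,\bar S+\xi_{a_n})=\sum_{I\subseteq[n]}\mathbb E H_I.\tag{3.1}$$
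Here $H_I$ has $\xi_{a_i}$ in the positions $i\in I$ and $\bar S$ elsewhere. By exchangeability of the rows, $\mathbb EH_I$ does not depend on $\pi$ when $|I|\le1$. When $I=\{i,j\}$, it depends only on whether $i\sim j$ in $\pi$.

*Proof of Theorem 1.2.* By (2.1), $\lambda\ge0$. If $\lambda=1$, the relation between any two elements is preserved almost surely, so $K$ is the identity.

Let $0\le h\le1$, and put
$$\Phi(r)=H(\bar S+r\xi_{a_1},\ldots,\bar S+r\xi_{a_n}),\qquad 0\le r\le1.$$
All the arguments are probability measures. To bound $\Phi''$, fix all coordinates of $z$ except the $i$th and $j$th, and let $D$ be the set of their values. As a function of the two remaining coordinates,
$$h(\mathcal B(z))=\tilde h(z_i,z_j)+c\,1\{z_i=z_j\notin D\}.$$
Here $|c|\le1$, $0\le\tilde h\le1$, and $\tilde h$ is constant in each variable outside $D$.

Let $\xi,\xi'$ have total mass zero. The integral of $\tilde h$ against $\xi\otimes\xi'$ is a combination of the products $\xi\{x\}\xi'\{y\}$, $x,y\in D$, with coefficients of modulus at most $2$. By Cauchy–Schwarz, it is at most $2(n-2)\|\xi\|\|\xi'\|$ in modulus. The indicator contributes at most $\|\xi\|\|\xi'\|$. Therefore
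$$|\Phi''(r)|\le(2n-3)\sum_{i\ne j}\|\xi_{a_i}\|\,\|\xi_{a_j}\|.$$
By (2.1), $\mathbb E\|\xi_a\|^2\le\lambda$. Taylor's formula now places $K_nh(\pi)$ within $n^3\lambda$ of $\mathbb E[\Phi(0)+\Phi'(0)]$, which does not depend on $\pi$.

Thus any two rows of the matrix $K_n$ are within $2n^3\lambda$ in total variation. Applied to $K^t$, this gives uniqueness of $\varrho_n$ and the stated bound. By uniqueness, the $\varrho_n$ are compatible and exchangeable. The bound shows that every eigenvalue other than $1$ has modulus at most $\lambda$. Finally, $1\{1\sim2\}-\varrho(1\sim2)$ is an eigenfunction with eigenvalue $\lambda$. ∎

**Lemma 3.1.** *There is a constant $C$, depending only on $n$ and $h$, such that for every admissible $K$ the function $K_nh$ lies within uniform distance $C\,\mathbb E\|S_1-S_2\|^3$ of $V_n$.*

*Proof.* The terms of (3.1) with $|I|\le2$ form an element of $V_n$. By Möbius inversion, $h$ is a linear combination of indicators of the events that a partition is coarser than a given partition $\tau$. For such an indicator, $H$ factors over the blocks of $\tau$.

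A singleton $\{i\}$ contributes the total mass of $\mu_i$, which is zero when $\mu_i=\xi_{a_i}$. A larger block $B$ contributes $\sum_z\prod_{i\in B}\mu_i\{z\}$, whose modulus is at most $\prod_{i\in B}\|\mu_i\|$. Since $\|\bar S\|\le1$, we obtain
$$|H_I|\le C'\prod_{i\in I}\|\xi_{a_i}\|.$$
Now $\|\xi_a\|\le\sqrt2$, and Minkowski's inequality gives $\mathbb E\|\xi_a\|^3\le\mathbb E\|S_1-S_2\|^3$. Hölder's inequality bounds the terms with $|I|\geq3$. ∎

### 3.2. The case of equality

We say that a realization of $S$ is

- *flat* if all its rows are equal;
- *rigid* if every row is a point mass or Lebesgue measure;
- *averaging* if $k=4$ and $S$ equals the matrix $\mathsf A$ below, up to the order of its rows and columns.

The merging matrix $\mathsf B$ is used in Section 4.3.
$$\mathsf A=\frac12\begin{pmatrix}1&1&0&0\\1&1&0&0\\0&0&1&1\\0&0&1&1\end{pmatrix},\qquad \mathsf B=\begin{pmatrix}1&0&0&0\\1&0&0&0\\0&1&0&0\\0&1&0&0\end{pmatrix}.$$

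**Proposition 3.1.** *Let $K$ be admissible with $\lambda>0$, and let $S^{(m)}$ denote the rows of $K^m$. At least one of the following holds:*

*(i) $\mathbb E\|S^{(m)}_1-S^{(m)}_2\|^3=o(\lambda^m)$ as $m\to\infty$;*

*(ii) almost surely, $S$ is flat, rigid or averaging.*

*Proof.* **Step 1: a quartic eigenfunction.** For a signed measure $\mu$ of total mass zero, put
$$f(\mu)=\sum_z\mu\{z\}^4,\qquad g(\mu)=\|\mu\|^4-f(\mu)\ge0.$$
Let $\nu_\mu$ be the image of $\mu^{\otimes4}$ under $\mathcal B$. The mass that $\nu_\mu$ gives to the partitions coarser than $\tau$ is $0$ if $\tau$ has a singleton, $\|\mu\|^4$ if $\tau$ consists of two pairs, and $f(\mu)$ if $\tau=\mathbf 1$. So $\nu_\mu$ is an injective linear function of $(f,g)(\mu)$.

By Lemma 2.1, $\nu_uK_4=\mathbb E\,\nu_{uS}$ for $u\in\mathcal U$. Let $\mathcal C$ be the closed convex cone generated by $\{(f,g)(u):u\in\mathcal U\}$. For finite $k$, the vector $uS$ belongs to $\mathcal U$. For $k=\infty$, the cone is the whole nonnegative quadrant, as the vectors $(1,-1/j,\ldots,-1/j)$ and $(1,\ldots,1,-1,\ldots,-1)$ show. In both cases, $K_4$ induces a linear map $L$ on the span of $\mathcal C$ that preserves $\mathcal C$ and satisfies
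$$L^m\big((f,g)(u)\big)=\mathbb E\,(f,g)(uS^{(m)}).$$

Let $r$ be the spectral radius of $L$. If $r<\lambda$, then $\mathbb E\|S_1^{(m)}-S_2^{(m)}\|^4=o(\lambda^m)$, and (i) follows from (2.1) and Cauchy–Schwarz.

Assume from now on that $r\ge\lambda$. The Perron–Frobenius theorem for cones [3, Chapter 1] gives an eigenfunctional of $L$ with eigenvalue $r$ that is nonnegative on $\mathcal C$. That is, there is a function $\phi=\beta_1f+\beta_2g$, nonnegative and not identically zero on $\mathcal U$, with
$$\mathbb E\,\phi(uS)=r\,\phi(u),\qquad u\in\mathcal U.\tag{3.2}$$

**Step 2: $k=\infty$.** Here $\beta_1,\beta_2\ge0$. Let $\mu=S_1-S_2$. Clearly $f(\mu)\le\|\mu\|^2$, with equality only if every atom of $\mu$ has mass $\pm1$.

The same is true of $g$. To see this, let $P$ and $Q$ be the sums of the squares of the positive and the negative atoms of $\mu$, respectively. Each of the two parts has mass at most one, so Hölder's inequality gives $f(\mu)\ge P^3+Q^3$. Hence
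$$\begin{aligned}\|\mu\|^2-g(\mu)&\ge P+Q-(P+Q)^2+P^3+Q^3\\&=(P-Q)^2+P(1-P)^2+Q(1-Q)^2.\end{aligned}$$
The right side is nonnegative, and it vanishes only if $P=Q\in\{0,1\}$.

Take $u=e_1-e_2$ in (3.2). Since $f(u)=g(u)=2$,
$$2r(\beta_1+\beta_2)=\mathbb E\phi(\mu)\le(\beta_1+\beta_2)\,\mathbb E\|\mu\|^2=2\lambda(\beta_1+\beta_2).$$
Equality must hold, so every atom of $\mu$ almost surely has mass $\pm1$. Thus any two rows are equal, or else each is a point mass or Lebesgue measure. If $S$ is not flat, every row differs from some other row, so $S$ is rigid.

**Step 3: $k<\infty$.** Let $\|\cdot\|_1$ be the $\ell^1$ norm. By homogeneity and compactness, the ratio $\phi(u)/(\|u\|^2\|u\|_1^2)$ attains a maximum $\psi>0$ on $\mathcal U\setminus\{0\}$. The set $\mathcal M$ of maximizers is invariant under scaling and rearrangement. Since $\|uS\|_1\le\|u\|_1$, every $u\in\mathcal M$ satisfies
$$r\phi(u)=\mathbb E\phi(uS)\le\psi\|u\|_1^2\,\mathbb E\|uS\|^2=\lambda\phi(u).$$
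Again equality must hold. So, almost surely,
$$\text{either }uS=0,\quad\text{or}\quad uS\in\mathcal M\text{ and }\|uS\|_1=\|u\|_1.\tag{3.3}$$

Suppose that $\mathcal M$ contains only multiples of the vectors $e_a-e_b$. Then (3.3) says that any two rows are equal or are both point masses, so $S$ is flat or rigid.

Otherwise, take any $u\in\mathcal M$ not of this form. We may assume that, with positive probability, $S$ is neither flat nor a permutation matrix. Fix such a realization for which (3.3) holds for all rearrangements of $u$. Since $S$ is not a permutation matrix, two of its rows have overlapping supports.

Let $i,j$ be any two overlapping rows, and choose entries $u_a>0>u_b$. If a rearrangement $v$ of $u$ has $\{v_i,v_j\}=\{u_a,u_b\}$, then $\|vS\|_1<\|v\|_1$, and so $vS=0$. Exchanging $v_i$ and $v_j$ shows that $S_i=S_j$. Thus the rows fall into classes of equal rows, and different classes have disjoint supports. The equation $vS=0$ says that $v$ sums to zero over each class.

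The other $k-2$ entries of $u$ are not all zero. If the indices other than $i,j$ met two classes, exchanging entries would show that these $k-2$ entries are equal. They would then vanish, because they sum to zero over a class not containing $i$ and $j$. Hence there are exactly two classes, $\{i,j\}$ and its complement.

The complement has at least two elements, since the remaining entries sum to zero and are not all zero. The same argument applied to two of its rows shows that it has exactly two elements, so $k=4$. Moreover, $u_a+u_b=0$ whenever $u_a>0>u_b$. Therefore $u$ is a multiple of a rearrangement of $(1,1,-1,-1)$.

We have shown that every member of $\mathcal M$ is, up to scaling and order, $(1,-1,0,0)$ or $(1,1,-1,-1)$, and that the second vector occurs. If the classes of $S$ are $\{1,2\}$ and $\{3,4\}$, then (3.3) gives $2(S_1-S_3)\in\mathcal M$. So $S_1$ and $S_3$ are both point masses, or they are uniform on complementary pairs. That is, $S$ is rigid or averaging. ∎

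## 4. Reversible equilibria

### 4.1. Linear prediction

**Lemma 4.1.** *Let $\Pi$ be an exchangeable partition whose law is not carried by $\{\mathbf 0,\mathbf 1\}$. Suppose that, for each $n$,*
$$p_n:=\mathbb P(n+1\sim1\mid\Pi_{|[n]})$$
*agrees almost surely with an element of $V_n$. Then $\Pi$ has an Ewens–Pitman law.*

*Proof.* Average the element of $V_n$ over the permutations that fix $1$. By exchangeability, the probability that $n+1$ joins a given block of size $x$ then has the form
$$a_n+b_nx+c_nq,\tag{4.1}$$
where $q$ is the sum of the squared block sizes of $\Pi_{|[n]}$. We first show that $c_n=0$ for infinitely many $n$. There are three cases.

*Case 1: with positive probability, $\Pi$ has two infinite blocks and at least one other block.* Consider a partition of $[n]$ of positive probability with blocks of sizes $x\ne y$. Put $A=a_n+c_nq$ and $A'=a_{n+1}+c_{n+1}(q+1)$. The probability that $n+1$ joins the first block and $n+2$ joins the second is
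$$(A+b_nx)(A'+b_{n+1}y+2c_{n+1}x).$$
By exchangeability, this is unchanged when $x$ and $y$ are swapped. Hence
$$b_nA'-b_{n+1}A+2c_{n+1}A+2b_nc_{n+1}(x+y)=0.\tag{4.2}$$

For $n\ge6$, the block sizes $(n-3,2,1)$ have positive probability. Comparing two choices of $(x,y)$ gives $b_nc_{n+1}=0$. If $b_n=b_{n+1}=0$, then $A$ is the probability of joining the largest block, which is positive, and (4.2) gives $c_{n+1}=0$. So, for every $n\geq6$, at least one of $c_{n+1},c_{n+2}$ vanishes.

*Case 2: Case 1 fails, and with positive probability $\Pi$ consists of one infinite block and singletons.* For $n\ge5$, the block sizes $(2,1,\ldots,1)$ and $(3,1,\ldots,1)$ have positive probability. In either configuration, a singleton is joined with probability zero. The two values of $q$ differ, so $c_n=0$.

*Case 3: neither of the above.* Then $\Pi$ almost surely equals $\mathbf 0$, equals $\mathbf 1$, or has two blocks, and the last event has positive probability. For $n\ge4$, the block sizes $(1,n-1)$ and $(2,n-2)$ both give $2a_n+nb_n+2c_nq=1$. Again $c_n=0$.

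Now let $x_n$ be the size of the block of $1$ in $\Pi_{|[n]}$, and suppose that $p_{n+1}=a_{n+1}+b_{n+1}x_{n+1}$. Conditioning on $\Pi_{|[n]}$ gives
$$(1-b_{n+1})\,p_n=a_{n+1}+b_{n+1}x_n.\tag{4.3}$$
For $n\ge2$, the variable $x_n$ is not constant, so $b_{n+1}\ne1$. By backward induction, $p_n=a_n+b_nx_n$ for all $n\ge2$, with unique coefficients satisfying
$$(a_n,b_n)=\frac{(a_{n+1},b_{n+1})}{1-b_{n+1}}.$$

We have $b_2=\mathbb P(3\sim1\mid 1\sim2)-\mathbb P(3\sim1\mid1\not\sim2)<1$, since $\Pi$ is not carried by $\{\mathbf 0,\mathbf 1\}$. Also $b_2\ge0$, because the covariance of $1\{1\sim2\}$ and $1\{1\sim3\}$ is the variance of the frequency of the block of $1$. In particular, (4.3) also determines $p_1\in(0,1)$.

If $b_2=0$, then $p_n=p_1$ for all $n$. A partition with $j$ blocks acquires a new block with probability $1-jp_1$, which cannot be negative. This forces $p_1=1/m$ for an integer $m$, and $\Pi\sim U_m$.

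If $b_2>0$, the recursion gives $b_n=1/(n+\theta)$ and $a_n=-\alpha b_n$ for constants $\alpha$ and $\theta>-1$. This is (1.1), and it holds for all $n\ge1$. From $0<p_1<1$ we get $\alpha<1$ and $\theta>-\alpha$. If $\alpha<0$, nonnegativity of the new-block probability $(\theta+j\alpha)/(n+\theta)$ forces $\theta=-m\alpha$ for an integer $m$. ∎

### 4.2. Flat and rigid kernels

In this subsection and the next, $\varrho$ is exchangeable and is not carried by $\{\mathbf 0,\mathbf 1\}$. We let $K^*$ be an admissible reversal of $K$, with rows $S^*$, and we let $(\Pi,\Pi')$ be two consecutive states of the stationary chain. Both $\lambda(K)$ and $\lambda(K^*)$ equal the correlation between the indicators of $1\sim2$ in $\Pi$ and in $\Pi'$. We denote their common value by $\lambda$.

**Lemma 4.2.** *If each of $S$ and $S^*$ is almost surely flat or rigid, then $K$ is a refresh.*

*Proof.* Let $\mathcal E$ be the $\sigma$-field of events invariant under simultaneous finite relabelings of $\Pi$ and $\Pi'$. Let $F\in\mathcal E$ be the event that the conditional law of $(\Pi,\Pi')$ given $\mathcal E$ is a product measure. On $F$, the frequency of the intersection of two blocks is the product of their frequencies. In particular,
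$$\text{on }F,\text{ an infinite block of $\Pi$ can lie inside a block of $\Pi'$ only if }\Pi'=\mathbf 1.\tag{4.4}$$

**Step 1: $\Pi=\Pi'$ almost surely off $F$.** Generate $\Pi'$ from $\Pi$ and $S$. Given a flat $S$ and the frequencies of $\Pi$, the pair consists of two independent paintboxes. Its law is then ergodic, by the Hewitt–Savage law, so $F$ occurs.

Hence, off $F$, the family $S$ is rigid. Every block of $\Pi$ then lies inside a block of $\Pi'$ or is a union of singletons of $\Pi'$. Using $S^*$, we get the same statement with $\Pi$ and $\Pi'$ exchanged. Consequently,
$$\begin{gathered}\text{off }F,\text{ every infinite block of either partition is}\\ \text{a block of the other or a union of its singletons.}\end{gathered}\tag{4.5}$$

Suppose that, with positive probability, $F$ fails and some infinite block of $\Pi'$ is a union of singletons of $\Pi$. Then $k=\infty$. Since $\Pi=\mathbf 0$ implies $F$, the partition $\Pi$ has, with positive probability, both singletons and an infinite block.

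Also, with positive probability, $S$ is rigid and not flat, and infinitely many of its rows equal the same point mass $\delta_z$. By de Finetti's theorem, the rows are conditionally independent and identically distributed. On this event, their common law gives $\delta_z$ a weight strictly between $0$ and $1$.

Now $S$ is independent of $\Pi$. So, with positive probability, $S$ is rigid, an infinite block of $\Pi$ receives the row $\delta_z$, and so do some but not all singletons of $\Pi$. Then a block of $\Pi'$ strictly contains an infinite block of $\Pi$, and $\Pi'\ne\mathbf 1$. This contradicts (4.4) on $F$ and (4.5) off $F$.

The same argument applies in reverse time. So, off $F$, the two partitions have the same infinite blocks and are equal.

**Step 2: identifying $K$.** Let $h$ depend on finitely many elements. By Step 1,
$$Kh(\Pi)=h(\Pi)\,\mathbb P(F^c\mid\Pi)+\mathbb E\big[1_F\,\mathbb E[h(\Pi')\mid\mathcal E]\ \big|\ \Pi\big].\tag{4.6}$$
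Both conditional expectations given $\Pi$ are invariant under finite relabelings of $\Pi$.

For $h=1\{1\sim2\}-1\{3\sim4\}$, the last term vanishes and $Kh=\lambda h$. By invariance, it follows that $\mathbb P(F^c\mid\Pi)=\lambda$ almost surely on $\{\Pi\ne\mathbf 0,\mathbf 1\}$. The partitions $\mathbf 0$ and $\mathbf 1$ are fixed by every relabeling. Therefore (4.6) shows that $w:=Kh-\lambda h$ is almost surely invariant, for every $h$.

Let $h$ have mean zero and depend only on $\Pi_{|[n]}$. By consistency, the same is true of $w$. If $\Pi\ne\mathbf 0$, a relabeling puts $[n]$ inside one block, so $w$ is constant on $\{\Pi\ne\mathbf 0\}$. Moreover,
$$\mathbb E\big[w\,1\{1\sim2\}\big]=\mathbb E\big[h\,(K^*-\lambda)1\{1\sim2\}\big]=0,$$
because $(K^*-\lambda)1\{1\sim2\}$ is constant. So $w=0$ on $\{\Pi\ne\mathbf 0\}$. Since $\mathbb Ew=0$, it vanishes almost surely. Thus $Kh=\lambda h$ for all such $h$, and $K$ is a refresh. ∎

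### 4.3. The exceptional family

Let $K_{\mathsf A}$ and $K_{\mathsf B}$ be the kernels on $\mathcal P_{\mathbb N:4}$ directed by $\mathsf A$ and $\mathsf B$, with rows and columns in uniformly random order. We identify a measure on partitions with the kernel that samples from it.

**Lemma 4.3.** *Let $k=4$. Suppose that each of $S$ and $S^*$ is almost surely flat, rigid or averaging, and that $S$ is averaging with probability $a>0$. Then*
$$K=aK_{\mathsf A}+bK_{\mathsf B}+c\,\mathbf{Id}+d\,\varrho\tag{4.7}$$
*for some $b,c,d\ge0$. Here $\varrho=U_4$ if $b=0$, and $\varrho=\varsigma_{a/b}$ otherwise. Conversely, every kernel of this form is reversible and is not a refresh.*

*Proof.* We use the table $J=\operatorname{diag}(X)S$ and relation (2.2).

Suppose that $X_1,X_2,X_3>0$ and $S=\mathsf A$. The matrix obtained by normalizing the rows of $J^{\mathsf T}$ is neither flat nor rigid. It must be averaging, so $X_1=X_2$ and $X_3=X_4$. Since $X$ is exchangeable and independent of $S$, it is almost surely uniform whenever it has at least three positive entries.

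If $X=(x,0,1-x,0)$ with $0<x<1$, then $X\mathsf A$ has four positive entries, so stationarity forces $x=1/2$. Hence
$$\varrho=q_1U_1+q_2U_2+q_4U_4.$$
We have $q_4>0$, because averaging leads from $U_1$ to $U_2$ and, with positive probability, from $U_2$ to $U_4$.

A rigid matrix that is neither flat nor a permutation must now send the uniform vector to two equal frequencies. So it is $\mathsf B$, up to order. Therefore
$$K=aK_{\mathsf A}+bK_{\mathsf B}+c\,\mathbf{Id}+\eta,$$
where the flat part is $\eta=\eta_1U_1+\eta_2U_2+\eta_4U_4$. The same holds for $K^*$, with starred coefficients.

We compute the probability of each shape of $J$ from $K$ and from $K^*$. Two given blocks fall in different pairs of rows of $\mathsf A$ or $\mathsf B$ with probability $2/3$. This gives:

| Transition from $\Pi$ to $\Pi'$ | Resulting equation |
|---|---|
| four blocks are averaged | $q_4a=q_4a^*$ |
| four blocks merge in pairs | $q_4b=\frac23q_2a^*$ |
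| two blocks are each halved | $\frac23q_2a=q_4b^*$ |
| independent, $U_j$ to $U_4$ | $q_j\eta_4=q_4\eta_j^*$ |
| independent, $U_4$ to $U_j$ | $q_4\eta_j=q_j\eta_4^*$ |
| one block to two blocks | $q_1(a+\eta_2)=q_2(\frac13b^*+\eta_1^*)$ |

The first five lines give $a^*=a$, $b^*=b$ and $\eta=\eta^*=d\varrho$ for some $d\ge0$. What remains is
$$q_4b=\tfrac23q_2a,\qquad q_1a=\tfrac13q_2b.$$
If $b=0$, then $q_1=q_2=0$. Otherwise $q_1:q_2:q_4=1:3s:2s^2$ with $s=a/b$.

Conversely, for (4.7) these equations give every shape of $J$ the same probability as its transpose. The shapes not covered by the table or its transposes are diagonal, or are the independent tables from $U_1$ to $U_1$ and from $U_2$ to $U_2$, and these are symmetric. So $K$ is reversible. It is not a refresh, because for a refresh $J$ almost surely has rank one or is diagonal up to order. ∎

### 4.4. Proof of the direct part of Theorem 1.1

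If $\lambda(K)=1$, then $K$ is the identity. If $\lambda(K)=0$, then $S$ is flat by (2.1). In both cases $K$ is a refresh. So assume $0<\lambda(K)<1$. By Theorem 1.2, $\varrho$ is exchangeable.

If $\varrho$ is carried by $\{\mathbf 0,\mathbf 1\}$, the stationary chain has at most two states. When it has two, its second eigenvalue is $\lambda\geq0$. In either case it is a refresh. Assume therefore that $\varrho$ is not carried by $\{\mathbf 0,\mathbf 1\}$.

On $L^2(\varrho)$, the adjoint of $K$ is $K^*$. By consistency, both operators preserve the subspace of functions of $\Pi_{|[n]}$. Hence both commute with the orthogonal projection onto this subspace, which is conditional expectation given $\Pi_{|[n]}$.

The function $1\{1\sim n+1\}-p_1$ is an eigenfunction of $K$ with eigenvalue $\lambda$, and its projection is $h=p_n-p_1$. Consequently,
$$h=\lambda^{-m}K_n^mh\qquad\text{on the support of }\varrho_n,\ \text{for all }m\geq1.$$

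Suppose that $K$ satisfies alternative (i) of Proposition 3.1. By Lemma 3.1 applied to $K^m$, the distance from $\lambda^{-m}K_n^mh$ to $V_n$ tends to zero. Since $V_n$ is finite-dimensional, $p_n$ agrees with an element of $V_n$ on the support of $\varrho_n$. This holds for every $n$, so Lemma 4.1 gives (a). The same argument applies if $K^*$ satisfies (i).

Otherwise, both kernels satisfy (ii). If neither $S$ nor $S^*$ is averaging with positive probability, Lemma 4.2 gives (b). If one of them is, then $k=4$, and Lemma 4.3 applied to $K$ or $K^*$ gives (a) or (c). ∎

## 5. Reversible dynamics

### 5.1. Boundedly many blocks

*Proof of Theorem 1.3.* For $\kappa=\infty$ we have $J=S/k$. So reversibility means $S=_{\mathcal L}S^{\mathsf T}$, and this forces $S$ to be doubly stochastic.

Let $\kappa<\infty$. Take independent gamma variables $G_1,\ldots,G_k$ of shape $\kappa$, independent of $S$, and put $W=\operatorname{diag}(G)S$. The sum $|W|$ of the entries is independent of $W/|W|$, which has the law of $J$. Hence $K$ is reversible if and only if $W=_{\mathcal L}W^{\mathsf T}$.

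For any law $P$ on nonnegative matrices without zero rows, put $\Lambda(dW)=e^{|W|}P(dW)$. Under $P$, the row sums are independent gamma variables of shape $\kappa$, independent of the row-normalized matrix, if and only if
$$\Lambda\big(\operatorname{diag}(e^{s_1},\ldots,e^{s_k})\,\Gamma\big)=e^{\kappa\sum_as_a}\,\Lambda(\Gamma)\tag{5.1}$$
for all $s\in\mathbb R^k$ and all Borel sets $\Gamma$. Indeed, by uniqueness of Haar measure, both statements say that $\Lambda$ is the product of $\prod_ag_a^{\kappa-1}dg_a$ in the row sums with a measure on stochastic matrices.

Suppose that $K$ is reversible. Then the law of $W$ satisfies (5.1) and its analogue for columns. Restrict $\Lambda$ to the matrices with a given support $E$ of positive probability, and use the logarithms of the entries as coordinates. We obtain a locally finite measure on $\mathbb R^E$. Rescaling rows and columns acts by translation along
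$$L_E=\{(s_a+t_b)_{(a,b)\in E}\}.$$
Translation by $\ell\in L_E$ multiplies the measure by $e^{\kappa\tau(\ell)}$, where $\tau(\ell)=\sum_as_a+\sum_bt_b$. In particular, $\tau$ is a well-defined linear function on $L_E$.

Apply uniqueness of Haar measure once more. Conditionally on its rescaling class, $W$ has the form $(W^0_{ab}e^{\ell_{ab}})$, where $W^0$ is any representative of the class and $\ell\in L_E$ has density proportional to
$$\exp\Big\{\kappa\tau(\ell)-\sum_{(a,b)\in E}W^0_{ab}e^{\ell_{ab}}\Big\}.$$
The exponent is strictly concave, and the density is integrable for almost every class. So the exponent has exactly one critical point. Differentiating in $s_a$ and $t_b$ shows that a point is critical precisely when all row and column sums equal $\kappa$.

Hence the class contains exactly one doubly stochastic matrix $M$. Take $W^0=M$. Then $\tau(\ell)=\sum_{a,b}M_{ab}\ell_{ab}$, and the density is (1.2). The map $W\mapsto M$ commutes with permutations and transposition, so the law of $M$ has the stated invariances. It is determined by $K$, because the law of $S$ is.

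Conversely, (1.2) is integrable for every doubly stochastic $M$, since $\kappa\ell-e^\ell$ tends to $-\infty$ at least linearly in both directions. The law of $W=(M_{ab}e^{\ell_{ab}})$ satisfies (5.1), and so does every mixture over $M$. Thus $W=\operatorname{diag}(G)S^\kappa(M)$, with $G$ as above and independent of $S^\kappa(M)$. The invariances of the law of $M$ pass to the law of $W$, and the kernel is reversible. ∎

**Example 5.1.** Let $M$ be the average of a uniform random permutation matrix and the matrix with all entries $1/k$. Then $J$ has positive entries and full rank, so the kernel is not a refresh. This proves the converse part of Theorem 1.1 for every $\varrho_{\kappa,k}$. Lemma 4.3 proves it for every $\varsigma_s$.

### 5.2. Fragmentation-coalescence processes

An EFC process is an exchangeable, consistent process in continuous time, with $k=\infty$, whose restrictions jump only by coagulation or by fragmentation of one block. By [2, Proposition 2], the coagulation rates depend only on the number of blocks and on which blocks merge. The rate of a given fragmentation of a block does not depend on the other blocks.

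*Proof of Corollary 1.1.* The partitions $12|3$ and $1|23$ have positive probability under $\varrho_3$, and an EFC process cannot jump from one to the other. So the kernels $K^t$ are not all refreshes, and $\varrho$ is an Ewens–Pitman law by Theorem 1.1.

Fragmentation occurs, since otherwise $\varrho=\delta_{\mathbf 1}$. A block of size two then splits at a positive rate, whatever the other blocks are. So the number of blocks under $\varrho$ is not bounded, and $\alpha\ge0$. In particular, every finite partition has positive probability.

By detailed balance, each coagulation reverses the fragmentation of a single block. Let $c_{m,j}$ be the rate at which $j$ given blocks out of $m$ merge. Let $s(n_1,\ldots,n_j)$ be the rate at which a block splits into given pieces of sizes $n_1,\ldots,n_j$. Writing $(x)_r$ for the rising factorial, (1.1) turns detailed balance into
$$s(n_1,\ldots,n_j)=d_j\,\frac{\prod_{i=1}^j(1-\alpha)_{n_i-1}}{(1-\alpha)_{n_1+\cdots+n_j-1}},\qquad d_j=c_{m,j}\prod_{i=m-j+1}^{m-1}(\theta+i\alpha).\tag{5.2}$$
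Thus $d_j$ does not depend on $m$. The consistency relation $c_{m,j}=c_{m+1,j}+c_{m+1,j+1}$ becomes $d_{j+1}=(j-1)\alpha d_j$, so
$$d_j=d_2\,(j-2)!\,\alpha^{j-2}.$$

For $\alpha>0$, these are the rates of [5, Section 3], multiplied by $d_2/\alpha$. For $\alpha=0$, only binary events remain, with
$$c_{m,2}=\frac{d_2}{\theta},\qquad s(n_1,n_2)=d_2\int_0^1x^{n_1}(1-x)^{n_2}\,\frac{dx}{x(1-x)}.$$
This is the second process in the statement. ∎

In both cases, the rates (5.2) define an EFC process [2, 5] that satisfies detailed balance, and its kernels are not all refreshes. This proves the converse part of Theorem 1.1 for $0\le\alpha<1$ and completes the proof of that theorem.

## 6. Concluding remarks

### 6.1. Labeled partitions

Theorem 1.1 covers the projections to $\mathcal P_{\mathbb N:k}$ of the exchangeable Lipschitz partition processes of [9] that treat their labels symmetrically. It does not extend as stated to labeled partitions. For example, two independent reversible chains with $k_1$ and $k_2$ labels form a reversible chain with $k_1k_2$ labels. Its equilibrium frequencies are products, and their law is in general not Dirichlet.

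### 6.2. Unboundedly many blocks

For $k=\infty$, we have determined all reversible equilibria and the reversible EFC processes with nondegenerate equilibrium. We have not parametrized all reversible kernels with a given Ewens–Pitman equilibrium. Theorem 1.3 suggests looking for an infinite analogue of the doubly stochastic normal form.

## References

[1] Aldous, D.J. (1985). Exchangeability and related topics. *Lecture Notes in Math.* **1117** 1–198. Springer.

[2] Berestycki, J. (2004). Exchangeable fragmentation-coalescence processes and their equilibrium measures. *Electron. J. Probab.* **9** 770–824.

[3] Berman, A. and Plemmons, R.J. (1994). *Nonnegative Matrices in the Mathematical Sciences*. SIAM.

[4] Bertoin, J. (2006). *Random Fragmentation and Coagulation Processes*. Cambridge Univ. Press.

[5] Bertoin, J. (2008). Two-parameter Poisson–Dirichlet measures and reversible exchangeable fragmentation-coalescence processes. *Combin. Probab. Comput.* **17** 329–337.

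[6] Caputo, P., Quattropani, M. and Sau, F. (2026). Aldous' spectral gap phenomena in stochastic exchange models. arXiv:2609.10450.

[7] Crane, H. (2011). A consistent Markov partition process generated from the paintbox process. *J. Appl. Probab.* **48** 778–791.

[8] Crane, H. (2014). The cut-and-paste process. *Ann. Probab.* **42** 1952–1979.

[9] Crane, H. (2015). Lipschitz partition processes. *Bernoulli* **21** 1386–1411.

[10] Crane, H. and Lalley, S.P. (2013). Convergence rates of Markov chains on spaces of partitions. *Electron. J. Probab.* **18**.

[11] Crane, H. and Towsner, H. (2016). The structure of combinatorial Markov processes. arXiv:1603.05954.

[12] Dawid, A.P. and Lauritzen, S.L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. *Ann. Statist.* **21** 1272–1317.

[13] Geiger, D. and Heckerman, D. (1997). A characterization of the Dirichlet distribution through global and local parameter independence. *Ann. Statist.* **25** 1344–1369.

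[14] Kingman, J.F.C. (1978). The representation of partition structures. *J. London Math. Soc.* (2) **18** 374–380.

[15] Pitman, J. (1999). Coalescents with multiple collisions. *Ann. Probab.* **27** 1870–1902.

[16] Pitman, J. (2006). *Combinatorial Stochastic Processes*. *Lecture Notes in Math.* **1875**. Springer.

[17] Sinkhorn, R. and Knopp, P. (1967). Concerning nonnegative matrices and doubly stochastic matrices. *Pacific J. Math.* **21** 343–348.

[18] Zabell, S.L. (1997). The continuum of inductive methods revisited. In *The Cosmos of Science* 351–385. Univ. Pittsburgh Press.
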